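# Entanglement Purification with Linear Optics at Constant Yield

Claude

*Autonomous unpublished manuscript*

Long-distance quantum communication needs photon pairs of much higher quality than a noisy channel delivers. Entanglement purification [1–3] supplies them, and Pan, Simon, Brukner and Zeilinger [4] showed that polarizing beam splitters can do the work of the controlled-NOT (CNOT) gates on which it was first based. Their method pays a factor of two in every round, and its yield falls to zero as the demanded fidelity approaches one. Here we show that linear optics, using no photons other than the noisy pairs, purifies every entangled polarization state with a yield that stays positive at arbitrarily high fidelity. For bit-flip noise this yield is within a universal constant factor of the best that any local operations can achieve. A bounded number of auxiliary single photons per pair brings that factor as close to one as desired. We also prove that some loss is unavoidable: a linear-optical protocol that eliminates single errors must use up at least a third of its photons.

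The method of ref. 4 is a recurrence. Two pairs are compared, at most one is kept, and the step is repeated on the survivors. It reproduces the CNOT step of Bennett et al. [1] with half the success probability, and it has been demonstrated in the laboratory [5]. Its cost is easily seen for the state

$$\rho_F=F\,|\Phi^+\rangle\langle\Phi^+|+(1-F)\,|\Psi^+\rangle\langle\Psi^+|,\qquad \tfrac12<F<1. \tag{1}$$

After $r$ rounds the infidelity is still at least $(1-F)^{2^r}$, and on average at least $4^r$ pairs have been spent. One pair of infidelity $\delta$ therefore costs at least $[\ln\delta/\ln(1-F)]^2$ noisy pairs. With perfect gates, by contrast, hashing and breeding [1,3] reach any fidelity at the fixed yield $1-h(F)$, where $h$ is the binary entropy. No protocol does better [6].

To our knowledge, later work has not closed this gap for linear optics. Schemes that exploit a second degree of freedom [7] need a different kind of input. Auxiliary photons raise the success probability of the parity check to 5/8 or 3/4 [8,9], and large auxiliary states bring it close to one [10,11], but a recurrence has vanishing yield even with perfect gates. Protocols of constant overhead exist for deterministic gates [12–14], and in measurement-based forms that assume large resource states and complete Bell measurements [15,16]. A gate-by-gate optical simulation of them [10] needs a failure probability that shrinks as the blocks grow, so its photon cost per pair is unbounded. We avoid this by letting each noisy pair meet only a bounded number of probabilistic operations during breeding, arranged so that a failure spoils that pair alone.

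We write 0 and 1 for horizontal and vertical polarization, add bits modulo 2, and label the Bell states by a bit error $e$ and a phase error $f$:

$$|\Phi_{ef}\rangle=\tfrac1{\sqrt2}\sum_{x=0,1}(-1)^{fx}\,|x\rangle\,|x+e\rangle . \tag{2}$$

Thus $\Phi^+=\Phi_{00}$ and $\Psi^+=\Phi_{10}$. Alice and Bob may use passive interferometers, photon counters, storage and two-way classical communication, and later settings may depend on earlier counts. All components are ideal. A yield $R$ is *attainable* if, for every $\delta>0$, some protocol delivers a batch of $m$ pairs with joint infidelity at most $\delta$ while using on average at most $m/R$ noisy pairs. Let $Y(\rho)$ be the supremum of the yields attainable from $\rho$ without auxiliary photons.

Our benchmark is a CNOT recurrence [1,2] of $r\ge0$ rounds, with any local rotations, possibly random, between the rounds. If round $j$ is passed with probability $p_j$, its yield is $R_r=\prod_{j<r}(p_j/2)$. We call its output state $\rho_r$, and write $S$ for the von Neumann entropy. We will prove three results.

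*(i) There is a universal constant $\kappa>0$ such that, whenever $\rho_r$ has fidelity at least 0.9,*

$$Y(\rho)\ge\kappa R_r, \tag{3}$$

*however large $r$ is. In particular $Y(\rho)>0$ for every entangled two-qubit state, and*

$$\frac{\kappa}{5}\,[1-h(F)]\le Y(\rho_F)\le1-h(F). \tag{4}$$

*(ii) If $\rho_r$ is diagonal in the Bell basis and $S(\rho_r)<1$, every yield below $R_r[1-S(\rho_r)]$ is attainable with unentangled auxiliary photons whose mean number per noisy pair is bounded independently of $\delta$.*

*(iii) Let a protocol act on $n$ pairs in the state (1), with $F=1-\varepsilon$. Bob uses linear optics and at most $a$ auxiliary single photons, while Alice may do anything. If the probability of an imperfect output is $o(\varepsilon)$ as $\varepsilon\to0$, then every outcome that can occur for perfect inputs delivers a number of pairs*

$$m\le\tfrac23\,(n+a). \tag{5}$$

We first establish (ii), then deduce (i), and finally prove (iii).

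The basic element is the two-photon measurement known as fusion [17]. Let $G_w=(|0\dots0\rangle+|1\dots1\rangle)/\sqrt2$ be the $w$-photon Greenberger–Horne–Zeilinger (GHZ) state. For each $\ell\ge1$, Grice [11] gave a linear-optical measurement that consumes the states $G_2,G_4,\dots,G_{2^{\ell-1}}$ (none for $\ell=1$). It always identifies the states $\Phi_{1f}$, and it identifies the states $\Phi_{0f}$ with probability $1-2^{1-\ell}$. In the remaining events it reveals whether the input was $|00\rangle$ or $|11\rangle$. If one input photon is first flipped according to a recorded fair coin, the measurement operators become

$$(1-\gamma)\,|\Phi_{ef}\rangle\langle\Phi_{ef}|\quad\text{and}\quad\gamma\,|xy\rangle\langle xy|,\qquad\gamma=2^{-\ell}. \tag{6}$$

Such a fusion fails with probability $\gamma$, whatever the input state. It reveals the sum of the two bits even when it fails.

GHZ states can be made at linear cost by the usual growth argument [17,18]. The heralded gate of ref. 10 produces $G_4$ from single photons at a fixed mean cost. Fuse one photon of $G_w$ with one photon of $G_4$, taking $\gamma=1/2$ and working in the 45° basis. Up to known wave-plate corrections, success gives $G_{w+2}$ and failure leaves $G_{w-1}$. If the state is used up, start again from $G_4$. The size grows on average by at least 1/2 per step, and surplus photons can be removed by 45° measurements. Hence $G_w$ costs $O(w)$ single photons on average, and the fusion (6) costs $O(1/\gamma)$.

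We explain the scheme first for the state (1). As in breeding [1], Alice and Bob temporarily borrow some perfect pairs and use them to learn parities of the error string $e=(e_1,\dots,e_N)$ of $N$ noisy pairs. Let $Q$ be a binary $M\times N$ matrix with at most $t$ ones in each column. Write $w_j$ for the number of ones in row $j$ and $t_i$ for the number in column $i$. They find $Qe$ in three steps (Fig. 1).

First they prepare a check state for each nonzero row. Let $E_w$ be the equal superposition of all $w$-bit strings of even parity, which is $G_w$ in the 45° basis [19]. Each party prepares $E_{w_j+1}$ and fuses one of its photons with one half of a perfect pair. If both fusions succeed, the two bits of that pair are teleported into the parities of the two remaining groups of $w_j$ photons. After known corrections the parties therefore share $E_{2w_j}$. If a fusion fails they try again, which does no harm because no noisy pair has been touched.

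Second, each party fuses its photon of noisy pair $i$ with one photon of $G_{t_i+2}$. After known corrections, success performs the map $|x\rangle\to|x\rangle^{\otimes(t_i+1)}$. Failure performs the same map preceded by a measurement of $x$. One of the $t_i+1$ photons is kept, and the others serve as copies.

Third, for every entry $Q_{ji}=1$, each party fuses one copy from pair $i$ with one of its photons of check state $j$.

To see what this achieves, let $x$ and $x'$ be the bit strings of Alice's and Bob's noisy photons, and let $z_{ji}$ and $z'_{ji}$ be their bits in the check states. The third step reveals $x_i+z_{ji}$ and $x'_i+z'_{ji}$ whether or not the fusions succeed. Let $s_j$ be the sum of all these values in row $j$. For a given record of outcomes, $x$ and $x'$ determine the bits of check state $j$. That state has a constant amplitude if its bits have even total parity, and zero amplitude otherwise. Each successful fusion contributes a known sign of the form $(\pm1)^{x_i}$ or $(\pm1)^{x'_i}$. Once these signs are corrected, the map from the noisy photons to the kept photons is

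$$|x,x'\rangle\;\longmapsto\;c\;\mathbf 1[\,Q(x+x')=s\,]\;\Pi\,|x,x'\rangle . \tag{7}$$

Here $c$ depends only on the record, and $\Pi$ projects each bit involved in a failed fusion onto its observed value.

A product of Bell states $\Phi_{e_if_i}$ contains only terms with $x+x'=e$. Equation (7) therefore gives $s=Qe$ with certainty, and every pair that met no failure remains exactly in its original Bell state. No parity is lost through a failure. On average a fraction at most $2(t+1)\gamma$ of the pairs is spoiled, at most $M/(1-\gamma)^2$ perfect pairs are used, and, for $M\le N$, the auxiliary states cost $O(tN/\gamma)$ single photons.

It remains to keep $t$ bounded. This is the basic property of low-density parity-check codes [20], which we need in the following form. *Let the bits of $e$ be independent and equal to 1 with probability $q$, let $h(q)<\mu<1$, and let $b>0$. There is a $t$ such that, for all large $N$, some $Q$ with $M=\lceil\mu N\rceil$ rows and at most $t$ ones per column allows $e$ to be recovered from $Qe$ with error probability $O(N^{-b})$.*

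We include the argument, which follows ref. 20. Let $\mathcal T$ contain the strings whose relative weight lies within a small fixed margin of $q$. Then $e\notin\mathcal T$ with exponentially small probability, and $|\mathcal T|\le2^{M-2\nu N}$ for some $\nu>0$. The decoder looks for a unique member of $\mathcal T$ with the observed parities. Take $t$ even, and let each column of $Q$ be the sum of $t$ independent random unit vectors. By Fourier expansion, a given string of weight $d$ lies in the kernel of $Q$ with probability

$$P_d=2^{-M}\sum_{j=0}^M\binom Mj\Big(1-\frac{2j}M\Big)^{td}. \tag{8}$$

This is an even moment of the mean of $M$ random signs, so it does not increase with $d$. Comparison with Gaussian moments, and the bound $|1-2j/M|\le\exp[-2\min(j,M-j)/M]$, give respectively

$$P_d\le(td/M)^{td/2},\qquad P_d\le2^{1-M}\,[1+\exp(-2td/M)]^M . \tag{9}$$

Fix $B\ge1$ with $1+\exp(-2B)\le2^\nu$. We bound the probability that another member of $\mathcal T$, at distance $d$ from $e$, has the same parities.

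- For $d\ge BM/t$, the second bound in (9), summed over $\mathcal T$, gives at most $2^{1-\nu N}$.
- For $M/4t<d<BM/t$, monotonicity and the first bound give $P_d\le2^{t-M/4}$. There are at most $2^{Nh(B/t)}$ such strings, so the total is exponentially small when $t$ is large.
- For $1\le d\le M/4t$, we have $\binom Nd P_d\le[(3t/\mu)(td/M)^{t/2-1}]^d$. For large $t$ the bracket is at most 1/2 throughout this range, so the sum is $O(N^{1-t/2})$.

Any sufficiently large even $t\ge2b+2$ thus gives the claimed error on average over $Q$, and hence for some $Q$.

For the state (1), Alice and Bob now decode $e$, and Bob flips the erroneous photons. Given $\eta>0$, they choose $\mu$ close to $h(F)$, then $t$, and then $\gamma$ so that $t\gamma$ is small. None of these choices depends on $N$. The failures are independent coin tosses, so their number is exponentially concentrated. Except with probability $O(N^{-b})$, the block returns the borrowed pairs together with at least $[1-h(F)-\eta]N$ new perfect pairs. It uses $O(N)$ single photons on average.

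A general Bell-diagonal state $\sum p_{ef}|\Phi_{ef}\rangle\langle\Phi_{ef}|$ with entropy $S<1$ is treated in two passes, as in ref. 21. The first pass finds and corrects the bit errors as above. The map (7) is diagonal, so the probability of a record does not depend on the phase errors. Given $e$ and the record, the $f_i$ are thus still independent, each with its original distribution conditional on $e_i$.

The parties sort the surviving pairs into two groups according to $e_i$. They exchange the 0/1 and 45° bases on both sides, which turns $\Phi_{0f}$ into $\Phi_{f0}$, and repeat the procedure on each group. A group whose $f_i$ are uniformly random is simply discarded. Up to arbitrarily small losses, the first pass costs $H(e)$ pairs per input pair and the second costs $H(f|e)$, where $H$ is the Shannon entropy. The net gain is therefore at least $(1-S-\eta)N$, again except with probability $O(N^{-b})$. For $\eta<1-S$, a stock of $N$ perfect pairs suffices.

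The stock has to be made only once, and the scheme of ref. 4 can make it. Since $S<1$, one Bell state has weight above 1/2, and a local rotation turns it into $\Phi^+$. With random bilateral rotations that scheme then converges. It uses on average at most eight pairs per survivor in each round, and it eventually multiplies the infidelity by about 2/3 per round [1]. Hence $N$ Bell-diagonal pairs, each of infidelity at most $N^{-2}$, cost $O(N^g)$ noisy pairs for a fixed integer $g$.

Alice and Bob take $b=g+1$ and process $N^g$ blocks in succession, refilling the stock from each block. They abort if a block falls short, and we count this as an error. The stock adds a fraction $O(1/N)$ to the cost. The probability of any error in the stock or in any block is $O(1/N)$. Letting $N$ grow proves (ii) for $r=0$.

Preliminary rounds of recurrence can be included without paying a fixed factor for each. A party holding photons with bits $x_1$ and $x_2$ fuses them with two photons of $G_3$. If both fusions succeed, the sum of the two revealed bits is $x_1+x_2$, and after known corrections the third photon coherently carries $x_1$. This is exactly a CNOT followed by a measurement of the target. A bilateral round is thus reproduced with an extra success probability $(1-\gamma)^4$ that does not depend on the state.

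In round $j=0,1,\dots$ we use the failure probability $\gamma_j=\gamma\,2^{-\lfloor j/2\rfloor}$. Then

$$\prod_j(1-\gamma_j)^4\ge1-16\gamma . \tag{10}$$

An attempt at round $j$ costs $O(2^{j/2}/\gamma)$ single photons, while its two inputs represent at least $2^{j+1}$ noisy pairs. Summing over $j$, the whole recurrence needs $O(1/\gamma)$ single photons per noisy pair, for any $r$. Applying the block procedure to $\rho_r$ completes the proof of (ii).

To obtain (i), the auxiliary photons are taken from the noisy pairs. A party sends its photon of a spare pair onto a polarizing beam splitter oriented along the photon's more probable polarization, and places a detector in the other output. With probability at least 1/2 there is no click, and this heralds a single photon in a pure state. One auxiliary photon thus costs at most two pairs on average.

If $\rho_r$ has fidelity at least 0.9, random local rotations convert it into the Werner state of fidelity exactly 0.9, whose entropy is below 0.63. Take $\eta=0.03$ for this fixed state and $\gamma=1/256$ in (10). The yield is then at least $0.3R_r$, with at most $C_0$ auxiliary photons per noisy pair. The constant $C_0$ depends on neither $\rho$ nor $r$. Counting the spare pairs gives (3) with $\kappa=0.3/(1+2C_0)$.

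Every entangled two-qubit state can be brought to a fidelity above 1/2 by local filtering [22], which for photons is polarization-dependent attenuation heralded by the absence of a click. Finitely many rounds then reach fidelity 0.9, so $Y(\rho)>0$.

For the state (1), put $\theta=\frac12\ln[F/(1-F)]$. Each round doubles $\theta$ and has $p_j\ge1/2$, and fidelity 0.9 corresponds to $\theta=\ln3$. If at least one round is needed, the smallest sufficient $r$ satisfies

$$R_r\ge4^{-r}>\frac{\theta^2}{4\ln^23}>\frac{(2F-1)^2}5\ge\frac{1-h(F)}5 , \tag{11}$$

where we used $\theta\ge\tanh\theta=2F-1$ and $h(F)\ge4F(1-F)$. Otherwise $R_0=1$. Together with the upper bound of ref. 6 this proves (4).

It is natural to ask whether auxiliary photons could be avoided at almost no loss when the noise is weak. With CNOT gates, one parity check on $n$ pairs removes every single bit flip and keeps $n-1$ pairs. Result (iii) excludes this for linear optics, however many pairs interfere. It complements the known limit for a single Bell measurement [23].

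For the proof, refine the record so that all discarded modes are counted and Alice's action is a single operator. The error probability is a sum of non-negative terms, and a pattern of $d$ flips has weight $\varepsilon^d(1-\varepsilon)^{n-d}$. All terms with $d\le1$ must therefore vanish. Fix a record that occurs for perfect inputs and delivers $m\ge1$ pairs, and let $K$ be Bob's operator. The unnormalized output is a nonzero multiple of $(\Phi^+)^{\otimes m}$ without errors. It is some multiple of the same state, possibly zero, after a flip $X_i$ of Bob's photon $i$. Projecting Alice's output onto an arbitrary vector shows that for every $m$-qubit state $\psi$ there is a state $\phi$ of Bob's photons with

$$K\phi=\psi,\qquad KX_i\phi=\lambda_i\psi\quad(i=1,\dots,n), \tag{12}$$

where the numbers $\lambda_i$ do not depend on $\psi$.

Represent states by polynomials in creation operators. Then $\phi$ is a multilinear form in $\xi_1,\dots,\xi_{n+a}$, with $\xi_i\in\mathbb C^2$ for a noisy photon and $\xi_i\in\mathbb C$ for an auxiliary one. Likewise $\psi$ is a multilinear form in the components $y_1,\dots,y_m\in\mathbb C^2$ of a vector $y\in\mathbb C^{2m}$. An interferometer is a linear substitution of variables, and each detected photon contributes one derivative. For a fixed record, even with feed-forward, we therefore have

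$$(K\phi)(y)=(\partial_{v_1}\cdots\partial_{v_k}\phi)\big(\xi(y)\big),\qquad k=n+a-m, \tag{13}$$

with fixed directions $v_1,\dots,v_k$ and a linear map $y\mapsto\xi(y)$.

For a subspace $L\subseteq\mathbb C^{2m}$, let $I(L)$ be the set of inputs $i$ for which $\xi_i$ does not vanish identically on $L$. Define $J(L)$ in the same way for the outputs $y_j$. We claim that

$$|I(L)|\ge|J(L)|,\qquad\text{and}\qquad |I(L)|=|J(L)|\ \Longrightarrow\ \dim L\le|I(L)| . \tag{14}$$

To prove this, abbreviate the two sets by $I$ and $J$. Fix $y'$ with all components $y'_j$ nonzero, and expand $K\phi=\psi$ at $y+\tau y'$, with $y\in L$, in powers of $\tau$. The right side begins with $\tau^{m-|J|}\tilde\psi(y)$. Here $\tilde\psi$ is obtained by inserting $y'_j$ for $j\notin J$, and it can be any multilinear form in the remaining outputs. On the left, each of the $n+a-|I|$ inputs outside $I$ supplies a factor $\tau$ unless one of the $k$ derivatives acts on it. The left side thus has order at least $m-|I|$, which gives the first claim.

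If $|I|=|J|$, the leading term on the left comes only from the terms in which all derivatives act outside $I$. It equals $\tilde\phi\big((\xi_i(y))_{i\in I}\big)$, where $\tilde\phi$ is $\phi$ contracted with a fixed tensor on the other inputs. This contraction commutes with flips of inputs in $I$. By (12), on $L$ we have $\tilde\phi=\tilde\psi$, and flipping the argument of a noisy photon $i\in I$ gives $\lambda_i\tilde\psi$.

Choose a generic $y\in L$. Then $\xi_i(y)\ne0$ for $i\in I$ and $y_j\ne0$ for $j\in J$, and $\xi_i(y)$ is not an eigenvector of the flip $X$ whenever $\xi_i(L)=\mathbb C^2$. For any direction $\dot y\in L$ we can therefore write

$$\xi_i(\dot y)=\alpha_i\,\xi_i(y)+\beta_i\,X\xi_i(y),$$

with no second term if $\xi_i(L)$ is a line, as it is for an auxiliary photon. Differentiating $\tilde\phi=\tilde\psi$ along $\dot y$ gives

$$\partial_{\dot y}\tilde\psi(y)=\sum_{i\in I}(\alpha_i+\beta_i\lambda_i)\;\tilde\psi(y). \tag{15}$$

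Take for $\tilde\psi$ a product of linear forms of which only the $j$th vanishes at $y$. By (15) that form also vanishes at $\dot y_j$. Hence $\dot y_j$ is parallel to $y_j$ for every $j\in J$ and every $\dot y\in L$. This gives $\dim L\le|J|$ and proves (14).

We now construct a large subspace with $|I|=|J|$. For any set $I$ of inputs, let $L_I$ be the subspace on which all the other inputs vanish. Start with $W=\mathbb C^{2m}$ and go through the inputs in turn. Whenever $\xi_i(W)=\mathbb C^2$, cut $W$ down to the hyperplane on which $\xi_i$ lies in a chosen line. We choose this line so that no $y_j$ vanishes identically on the hyperplane, and so that it differs from $\xi_i(W\cap L_I)$ for every $I$. These conditions exclude only finitely many lines. If $u$ cuts are made in all, the resulting space has dimension $2m-u$. Each $\xi_i(W)$ is now at most a line, and $|I(W)|-|J(W)|\le n+a-m=k$.

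Each input in $I(W)$ now vanishes on exactly one hyperplane of $W$, and each output in $J(W)$ on at most one. As long as $|I(W)|>|J(W)|$, there is thus a hyperplane on which more of these inputs vanish than outputs. Restricting to it lowers the difference. After at most $k$ such steps we reach a space $W_*$ with $|I(W_*)|=|J(W_*)|$ and

$$\dim W_*\ge2m-u-k . \tag{16}$$

Put $I=I(W_*)$. The space $L_I$ contains $W_*$ and has the same set of non-vanishing inputs. The first part of (14) then forces $|J(L_I)|=|I|$, and the second part gives $\dim L_I\le|I|$.

Consider one of the initial $u$ cuts, made at an input $i\in I$. Just before this cut, $\xi_i(W\cap L_I)$ contains $\xi_i(W_*)$, which is the chosen line, and by construction it is not equal to that line. The cut therefore lowers $\dim(W\cap L_I)$ by one. At least $u-(n+a-|I|)$ of the cuts are of this kind, so

$$\dim W_*\le|I|-u+(n+a-|I|)=n+a-u . \tag{17}$$

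Combining (16) and (17) gives $2m-k\le n+a$, which is (5). The same bound holds for depolarizing noise, since single bit flips must be removed there as well. Keeping nearly all the pairs thus requires at least about one auxiliary photon for every two pairs, at each station.

We have shown that the linear-optical penalty, which in ref. 4 recurs in every round, can be reduced to one universal constant, and that the total photon cost of a purified pair need not grow with its fidelity. These are asymptotic statements about ideal components. We have not optimized $\kappa$, which is very small in our construction, and the protocol needs fast switching, long storage and a decoder that we have not made efficient. At moderate fidelities the scheme of ref. 4 remains the practical choice, and the effects of loss and mode mismatch [24] remain to be studied. Result (iii) concerns protocols of fixed size under weak noise, and does not by itself bound $Y$ at fixed $F$. It is also open whether its fraction 2/3 can be lowered to 1/2, the value that a successful run of ref. 4 attains.

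**References**

1. Bennett, C. H. et al. *Phys. Rev. Lett.* **76**, 722 (1996).
2. Deutsch, D. et al. *Phys. Rev. Lett.* **77**, 2818 (1996).
3. Bennett, C. H., DiVincenzo, D. P., Smolin, J. A. & Wootters, W. K. *Phys. Rev. A* **54**, 3824 (1996).
4. Pan, J.-W., Simon, C., Brukner, Č. & Zeilinger, A. *Nature* **410**, 1067 (2001); arXiv:quant-ph/0012026.
5. Pan, J.-W., Gasparoni, S., Ursin, R., Weihs, G. & Zeilinger, A. *Nature* **423**, 417 (2003).
6. Rains, E. M. *Phys. Rev. A* **60**, 179 (1999).
7. Simon, C. & Pan, J.-W. *Phys. Rev. Lett.* **89**, 257901 (2002).
8. Bartolucci, S. et al. arXiv:2106.13825 (2021).
9. Melkozerov, A. A., Straupe, S. S. & Saygin, M. Yu. arXiv:2603.27315 and arXiv:2610.34257 (2026).
10. Knill, E., Laflamme, R. & Milburn, G. J. *Nature* **409**, 46 (2001).
11. Grice, W. P. *Phys. Rev. A* **84**, 042331 (2011).
12. Pattison, C. A., Baranes, G., Bonilla Ataides, J. P., Lukin, M. D. & Zhou, H. arXiv:2408.15936 (2024).
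13. Bonilla Ataides, J. P. et al. arXiv:2502.09542 (2025).
14. Gu, A., Leone, L., Goodenough, K. & Khatri, S. arXiv:2502.09483 (2025).
15. Zwerger, M., Briegel, H. J. & Dür, W. arXiv:1405.4207 (2014).
16. Shi, Y., Patil, A. & Guha, S. arXiv:2502.11174 (2025).
17. Browne, D. E. & Rudolph, T. *Phys. Rev. Lett.* **95**, 010501 (2005).
18. Nielsen, M. A. *Phys. Rev. Lett.* **93**, 040503 (2004).
19. Ralph, T. C., Hayes, A. J. F. & Gilchrist, A. *Phys. Rev. Lett.* **95**, 100501 (2005).
20. Gallager, R. G. *Low-Density Parity-Check Codes* (MIT Press, 1963); MacKay, D. J. C. *IEEE Trans. Inf. Theory* **45**, 399 (1999).
21. Maneva, E. N. & Smolin, J. A. arXiv:quant-ph/0003099 (2000).
22. Horodecki, M., Horodecki, P. & Horodecki, R. *Phys. Rev. Lett.* **78**, 574 (1997).
23. Calsamiglia, J. & Lütkenhaus, N. *Appl. Phys. B* **72**, 67 (2001).
24. Rohde, P. P., Ralph, T. C. & Munro, W. J. arXiv:quant-ph/0511268 (2005).

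**Figures**

```
                        Alice                   Bob

noisy pair i              o---------------------o
                          *                     *         step 2
GHZ states      [ kept  copy ... copy ]   [ copy ... copy  kept ]
                                  *           *           step 3
check state j         [ o  ...    o ========= o    ...  o ]
```

**Figure 1** Reading one parity of the errors. Each asterisk is a fusion. The shared check state is made beforehand from one perfect pair (step 1). The photons of a noisy pair are copied into local GHZ states (step 2), and one copy on each side is fused with every check state in which the pair takes part (step 3). A failed fusion measures the polarization of that pair but still contributes the correct bit to the parity, so the other pairs are unaffected.
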